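\documentclass[11pt]{amsart}
\usepackage[top=3cm, bottom=3.5cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\def\ddb{\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newtheorem{proposition}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator\Ree{Re}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Ric{Ric}

\begin{document}

\title[Smooth collapsing of the continuity equation]{Smooth collapsing of the continuity equation on Hopf manifolds and Inoue surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a diagonal Hopf manifold of any dimension, we show that the solution of the continuity equation starting in the $\ddb$-class of the standard metric extends smoothly to the singular time. This gives Gromov-Hausdorff convergence to a circle and the exact blow-up rate of the Chern scalar curvature. The main step is to solve a subelliptic parabolic Monge-Amp\`ere equation. We also prove smooth convergence from every Hermitian metric on the Inoue surfaces $S_M$ and on Oeljeklaus-Toma manifolds with one complex place.
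\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The Analytic Minimal Model Program seeks to read off the structure of a K\"ahler manifold from the degenerations of the K\"ahler-Ricci flow. La Nave-Tian \cite{nt} proposed replacing the flow by the continuity equation
\begin{equation}\label{CE}
\omega=\omega_0-s\Ric(\omega),\qquad s\geq 0.
\end{equation}
Both equations make sense for Hermitian metrics if $\Ric(\omega)=-i\ddb\log\omega^n$ is the Chern-Ricci form. The flow becomes the Chern-Ricci flow \cite{gill,tw15}, and the existence theory for \eqref{CE} is due to Sherman-Weinkove \cite{sw}. The basic non-K\"ahler test cases are the class VII surfaces with $b_2=0$, which are the Hopf and Inoue surfaces. The explicit solutions found on these surfaces collapse to a circle \cite{tw13}.

Shen-Smith \cite{ss} proved a priori estimates for \eqref{CE} on round Hopf manifolds, Hopf surfaces of class 1 and Inoue surfaces. In this paper we determine the behavior of the solution to all orders in these three cases, under weaker hypotheses. Throughout, $n=m+1\geq2$ is the complex dimension, and real tangent vectors have length $|Y|^2=\omega(Y,JY)$.

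Given $\alpha_1,\dots,\alpha_n\in\mathbb C$ with $|\alpha_j|>1$, the diagonal Hopf manifold $M_\alpha$ is the quotient of $\mathbb C^n\setminus\{0\}$ by $z\mapsto(\alpha_1z_1,\dots,\alpha_nz_n)$. Put $\ell=\frac2n\sum_j\log|\alpha_j|$ and $a_j=\frac2\ell\log|\alpha_j|$. Define a smooth function $\rho$ on $\mathbb C^n\setminus\{0\}$ by
\[
\sum_{j=1}^n|z_j|^2e^{-a_j\rho}=1 .
\]
The deck transformation adds $\ell$ to $\rho$, so the forms
\[
\eta=i\ddb\rho,\qquad \Theta=i\partial\rho\wedge\bar\partial\rho,\qquad \omega_{\mathrm H}=\Theta+\eta,\qquad \hat\omega=\Theta+(1-ns)\eta
\]
descend to $M_\alpha$. In the round case $|\alpha_1|=\dots=|\alpha_n|$, the form $\omega_{\mathrm H}$ is the usual Hopf metric. For $n=2$ it is the Gauduchon-Ornea metric \cite{go} on a Hopf surface of class 1.

\begin{thm}\label{T1}
Let $\omega$ solve \eqref{CE} on $M_\alpha\times[0,\frac1n)$ with $\omega_0=\omega_{\mathrm H}+i\ddb\varphi_0>0$. Then $\omega=\hat\omega+i\ddb\varphi$, where $\varphi$ is smooth on $M_\alpha\times(0,\frac1n]$ and equals a constant $c$ at $s=\frac1n$. As $s\to\frac1n$,
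\begin{enumerate}
\item $\|\varphi-c\|_{C^k(\omega_{\mathrm H})}+\|\omega-\Theta\|_{C^k(\omega_{\mathrm H})}\leq C_k(1-ns)$ for every $k$;
\item $C^{-1}\hat\omega\leq\omega\leq C\hat\omega$;
\item $(1-ns)R(\omega)$ converges in $C^\infty$ to a strictly positive function;
\item the Gromov-Hausdorff distance from $(M_\alpha,\omega)$ to the circle of length $\ell/\sqrt2$ is at most $C\sqrt{1-ns}$.
\end{enumerate}
\end{thm}

\noindent The closest earlier results are \cite[Theorems 1 and 2]{ss}, which treat the round case and the case $n=2$. They give bounds on the potential and the volume form, the upper bound $\omega\leq C\omega_{\mathrm H}$, subsequential convergence of $\varphi$ in $C^{1,\beta}$, and
\[
C^{-1}(1-ns)^{-1+\frac1n}\leq R(\omega)\leq C(1-ns)^{-(n-1)}
\]
for the Chern scalar curvature. They leave open the convergence of the metrics, the Gromov-Hausdorff limit and the true blow-up rate. For the Chern-Ricci flow, the upper bound on the metric is due to Tosatti-Weinkove \cite{tw15} and Edwards \cite{edwards}, and collapse to a circle is conjectured in \cite[Section 4]{tws}. Theorem \ref{T1} proves the elliptic counterpart of that conjecture in the $\ddb$-class of $\omega_{\mathrm H}$. We do not prove the corresponding statement for the flow. Some restriction on $\omega_0$ is necessary, as Remark \ref{point} shows.

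The leading correction $(\varphi-c)/(1-ns)$ converges to a solution of a Monge-Amp\`ere equation along the bundle $\cH=\ker\partial\rho\subset T^{1,0}M_\alpha$. Most of our work goes into solving this equation.

\begin{thm}\label{T2}
For every real $F\in C^\infty(M_\alpha)$ there are a unique constant $c$ and a real function $u\in C^\infty(M_\alpha)$, unique up to an additive constant, such that
\begin{equation}\label{HMA}
\Theta\wedge(\eta+i\ddb u)^{m}=e^{F+c}\,\Theta\wedge\eta^{m},\qquad(\eta+i\ddb u)|_{\cH}>0 .
\end{equation}
\end{thm}

\noindent Equation \eqref{HMA} is not elliptic. It is a subelliptic parabolic equation on $S^{2n-1}$, with $-\rho$ as a periodic time variable. It is linear for $n=2$ and fully nonlinear for $n\geq3$. In the latter case the Evans-Krylov argument would need a Krylov-Safonov theorem on the Heisenberg group, which to our knowledge is not available. We prove a Liouville theorem instead.

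We turn to Inoue surfaces and the normalized equation
\begin{equation}\label{NCE}
\omega=\omega_0-s\Ric(\omega)-s\omega .
\end{equation}
Let $K$ be a number field with real embeddings $\sigma_1,\dots,\sigma_m$ and a single pair $\sigma_n,\bar\sigma_n$ of complex embeddings. Let $\Lambda\cong\mathbb Z^{m+2}$ be an additive subgroup of $K$, and let $U\cong\mathbb Z^m$ be a group of totally positive units preserving $\Lambda$. Through the embeddings, $\Lambda\rtimes U$ acts on $\mathbb H^m\times\mathbb C$ with compact quotient $X_{\Lambda,U}$. For $m=1$ these quotients are the Inoue surfaces $S_M$. For $\Lambda=\mathcal O_K$ they are the Oeljeklaus-Toma manifolds \cite{ot} with one complex place. In coordinates $w_j=x_j+iy_j\in\mathbb H$ and $z\in\mathbb C$, set
\[
\omega_{\mathrm P}=\sum_{j=1}^m\frac{i\,dw_j\wedge d\bar w_j}{4y_j^2},\qquad\beta=y_1\cdots y_m\,i\,dz\wedge d\bar z .
\]
The map $y$ makes $X_{\Lambda,U}$ a torus bundle over the $m$-torus $B=\mathbb R_+^m/U$. We write $\langle\cdot\rangle$ for the average over the fibers with respect to Haar measure.

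\begin{thm}\label{T3}
Let $\omega$ solve \eqref{NCE} on $X_{\Lambda,U}\times[0,\infty)$, where $\omega_0$ is any Hermitian metric. Put $f=(\omega_{\mathrm P}^m\wedge\omega_0)/(\omega_{\mathrm P}^m\wedge\beta)$. Let $\phi_0\in C^\infty(B)$ be the unique function such that $\omega_\infty=\omega_{\mathrm P}+i\ddb\phi_0$ is positive on $\mathbb H^m$ and
\begin{equation}\label{base}
\langle f\rangle\,\omega_\infty^m=e^{\phi_0}\omega_{\mathrm P}^m .
\end{equation}
Then $\omega$ extends smoothly to $\eps=0$ as a function of $\eps=1/(s+1)$. As $s\to\infty$,
\begin{enumerate}
\item $\|\omega-\omega_\infty\|_{C^k(\omega_0)}\leq C_k\eps$ for every $k$;
\item $(1-C\eps)\omega_\infty+C^{-1}\eps\omega_0\leq\omega\leq\omega_\infty+C\eps\omega_0$;
\item $-C\omega\leq\Ric(\omega)\leq C\omega$, and $R(\omega)\to f/\langle f\rangle-n$ in $C^\infty$;
\item $(X_{\Lambda,U},\omega)$ converges in the Gromov-Hausdorff sense to $B$, with the metric induced by $\omega_\infty$.
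\end{enumerate}
\end{thm}

\noindent On $S_M$, uniform convergence was proved in \cite[Theorem 3]{ss} for $\omega_0$ in the $\ddb$-class of a metric that is Gauduchon or strongly flat along the leaves. Liang-Shen-Smith \cite[Theorem 3]{lss} treated Oeljeklaus-Toma manifolds. They obtained smooth convergence in the $\ddb$-class of the model metric, provided that $i\ddb\varphi_0$ is weakly parallel along the leaves. In all these cases $\langle f\rangle$ is constant (see \cite{at} for Gauduchon metrics). By \eqref{base}, this is exactly the condition for $\omega_\infty=\omega_{\mathrm P}$, so in general the limit depends on $\omega_0$. For the Chern-Ricci flow on these manifolds see \cite{ftwz,zheng,at}. We do not treat the Inoue surfaces $S^\pm$.

Section \ref{s2} explains how to pass from formal power series solutions to true solutions. Section \ref{s3} contains the local theory for \eqref{HMA}, including the Liouville theorem. Theorems \ref{T2} and \ref{T1} are proved in Section \ref{s4}, and Theorem \ref{T3} in Section \ref{s5}.

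\section{Preliminaries}\label{s2}

\noindent Let $(X,\omega_X)$ be a compact Hermitian manifold. By \cite[Theorem 1.1]{sw}, equation \eqref{CE} has a unique solution for each $s\in[0,T)$. Here $T$ is the supremum of those $s$ for which $\omega_0-s\Ric(\omega_0)+i\ddb\psi>0$ for some smooth $\psi$. By the implicit function theorem, the solution depends smoothly on $s\in(0,T)$. Dividing it by $s+1$ gives the solution of \eqref{NCE}.

Suppose that $\theta\geq0$ is a $(1,1)$-form of constant rank, and that $\chi$ is a real $(1,1)$-form which depends smoothly on $\eps\in[0,\eps_0]$ and is positive on $\ker\theta$ at $\eps=0$. Then $\chi+C\theta\geq C^{-1}\omega_X$ for $C$ large and $\eps$ small, so
\begin{equation}\label{sandwich}
(1-C\eps)\theta+C^{-1}\eps\,\omega_X\leq\theta+\eps\chi\leq\theta+C\eps\,\omega_X .
\end{equation}

We call a smooth function on $X\times[0,\eps_0]$ \emph{flat} if all its derivatives vanish at $\eps=0$. The next two propositions follow a familiar scheme for adiabatic limits, used for instance by Fine \cite{fine}.

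\begin{proposition}\label{formal}
Let $\mathcal V$ be a closed subspace of $C^\infty(X,\mathbb R^2)$. Let $\cE(\eps,\mathbf u)$ be a nonlinear differential operator depending smoothly on $\eps$, defined near $(0,\mathbf u_0)\in\mathbb R\times\mathcal V$. Suppose that $\cE(0,\mathbf u_0)=0$ and that the linearization $\cE'$ of $\cE(0,\cdot)$ at $\mathbf u_0$ maps $\mathcal V$ onto $C^\infty(X,\mathbb R)$. Then there is a smooth path $\mathbf u(\eps)$ in $\mathcal V$ with $\mathbf u(0)=\mathbf u_0$ such that $\cE(\eps,\mathbf u(\eps))$ is flat.
\end{proposition}
\begin{proof}
For $k\geq1$, the coefficient of $\eps^k$ in $\cE(\eps,\sum_j\eps^j\mathbf u_j)$ is $\cE'\mathbf u_k$ plus a smooth function determined by $\mathbf u_0,\dots,\mathbf u_{k-1}$. Choose $\mathbf u_k\in\mathcal V$ inductively to make it vanish. Borel's lemma sums the series to a smooth path in $\mathcal V$.
\end{proof}

\begin{proposition}\label{perturb}
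Let $\tilde\omega$ be real $(1,1)$-forms and $\mu>0$ constants, both depending smoothly on $\eps\in[0,\eps_0]$, with $\tilde\omega\geq C^{-1}\eps\,\omega_X$. Let $E$ be a real flat function. After decreasing $\eps_0$, there is a flat function $\psi$ such that for $\eps>0$
\begin{equation}\label{corr}
\log\frac{(\tilde\omega+i\ddb\psi)^n}{\tilde\omega^n}-\mu\psi+E=0,\qquad\tilde\omega+i\ddb\psi>0 .
\end{equation}
\end{proposition}
\begin{proof}
Fix $k$, and let $\|\cdot\|_k$ be the $C^{k,1/2}$ norm for $\omega_X$. For $\eps>0$ the operator $P=\Delta_{\tilde\omega}-\mu$ is invertible, and $\sup|\phi|\leq C\sup|P\phi|$ by the maximum principle. Near any point, make a linear change of coordinates so that $\tilde\omega$ is the identity at that point, and dilate the ball of radius $\eps^2$ in the new coordinates to unit size. After rescaling, the coefficients of $\tilde\omega$ are $O(\eps^{1/2})$-close to the identity in every $C^j$ norm, so the interior Schauder estimates hold uniformly. Undoing the change of coordinates costs a power of $\eps$. Hence for some $N=N(k)\geq1$
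\begin{equation}\label{poly}
\|\phi\|_{k+2}\leq C\eps^{-N}\|P\phi\|_k,\qquad\|\tilde\omega^{-1}\|_k\leq C\eps^{-N}.
\end{equation}

Write \eqref{corr} as $\psi=-P^{-1}(E+Q(\psi))$, where $Q(\psi)=\log\det(I+A)-\tr A$ and $A=\tilde\omega^{-1}i\ddb\psi$. On the ball $\|\psi\|_{k+2}\leq\eps^{4N}$ we have
\[
\|Q(\psi)-Q(\psi')\|_k\leq C\eps^{2N}\|\psi-\psi'\|_{k+2}.
\]
Since $E$ is flat, the contraction mapping theorem gives, for small $\eps$, a solution with $\|\psi\|_{k+2}\leq C\eps^{-N}\|E\|_k$. Solutions of \eqref{corr} are unique by the maximum principle, so $\psi$ does not depend on $k$. Thus $\psi=O(\eps^\infty)$ in every $C^k$ norm.

For $\eps>0$, $\psi$ is smooth in $\eps$ by the implicit function theorem. Differentiating \eqref{corr} $j$ times in $\eps$ expresses $(\Delta_{\tilde\omega+i\ddb\psi}-\mu)\partial_\eps^j\psi$ as a finite sum of products. Each product has a factor which is a derivative (possibly of order zero) of $E$ or of some $\partial_\eps^l\psi$ with $l<j$, and its other factors grow at most like a power of $1/\eps$. Estimate \eqref{poly} persists for this $O(\eps^\infty)$ perturbation of $P$. By induction, $\partial_\eps^j\psi=O(\eps^\infty)$ in every $C^k$ norm, so $\psi$ extends by zero to a flat function.
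\end{proof}

\section{The Heisenberg group}\label{s3}

\noindent Let $\cN=\mathbb C^m\times\mathbb R$ be the Heisenberg group, with coordinates $(\zeta,\sigma)$ and left-invariant fields $Z_j=\partial_{\zeta_j}+i\bar\zeta_j\partial_\sigma$. Let $Y_1,\dots,Y_{2m}$ be the real and imaginary parts of the $Z_j$, and put
\[
S_{i\bar j}=\tfrac12(Z_i\bar Z_j+\bar Z_jZ_i),\qquad\Delta_{\cN}=\sum_iS_{i\bar i},\qquad p=|\zeta|^4+\sigma^2 .
\]
The sets $B_r(x)=\{y:p(x^{-1}y)\leq r^4\}$ are comparable to balls of the Carnot-Carath\'eodory distance $d_{\mathrm{CC}}$.

We work on the group $\cN\times\mathbb R$, whose last coordinate is $\rho$. The fields $\partial_\sigma$ and $\partial_\rho$ are central. The dilations are $\delta_r(\zeta,\sigma,\rho)=(r\zeta,r^2\sigma,r^2\rho)$, and the parabolic distance is $d=d_{\mathrm{CC}}+|\rho-\rho'|^{1/2}$. Fix $\gamma=\frac12$, and let $\cC^\gamma$ be the H\"older space for $d$, with seminorm $[\cdot]_\gamma$. Write $D^2w=(Y_kY_lw,\partial_\rho w)$, and let $\cC^{2,\gamma}$ consist of the functions with $w,Y_kw,D^2w\in\cC^\gamma$. Since $\partial_\sigma$ is a multiple of a commutator of the $Y_k$, such functions are $C^1$ in the ordinary sense.

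The \emph{Taylor polynomial} $P$ of a smooth function $w$ at the origin is the sum of the terms of its Taylor series of degree at most $2$ with respect to $\delta_r$. At other points it is defined by left translation. Then $D^2P$ is constant, and the $\cC^{2,\gamma}$ norm of $w-P$ on a fixed ball is bounded by a multiple of $[D^2w]_\gamma$ on a larger ball. To see this, integrate along horizontal curves and $\rho$-lines, and interpolate along the flow of $Y_k$ to control $Y_k(w-P)$.

We use four known facts. In them,
\[
\cL=\partial_\rho+A^{kl}Y_kY_l+A^kY_k,
\]
where the coefficients are real and $(A^{kl})$ is symmetric and uniformly positive definite.
\begin{itemize}
\item[(F1)] (Bramanti-Brandolini \cite{bb}.) If the coefficients lie in $\cC^\gamma(O)$ and $O'\Subset O$, then $\|w\|_{\cC^{2,\gamma}(O')}\leq C(\|\cL w\|_{\cC^\gamma(O)}+\sup_O|w|)$ for $w\in\cC^{2,\gamma}(O)$. The constant depends on the domains, the ellipticity and the norms of the coefficients.
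\item[(F2)] (H\"ormander \cite{hormander}.) If the coefficients are smooth, then $\cL$ is hypoelliptic, also after adding a smooth term of order zero.
\item[(F3)] (Bony \cite{bony}.) Suppose the coefficients are smooth and $\cL w\geq0$ on $O\times I$, with $O\subset\cN$ a domain and $I$ an open interval. If $w$ attains its maximum at $(x_0,\rho_0)$, then $w$ is constant on $\{\rho\geq\rho_0\}$.
\item[(F4)] For smooth $\phi$ on $\cN$ and $r>0$, we have $\sup|Y_k\phi|\leq C(r^{-1}\sup|\phi|+r\sup|\Delta_{\cN}\phi|)$. For $r=1$ this holds because Folland's fundamental solution $c\,p^{-m/2}$ \cite{folland} has locally integrable horizontal derivatives. The general case follows by dilation.
\end{itemize}

We begin with higher regularity.

\begin{proposition}\label{reg}
Let $\mathcal D_{i\bar j}=S_{i\bar j}+h_{i\bar j}\partial_\rho+B^k_{i\bar j}Y_k$. Suppose that $G,h,B^k$ are smooth Hermitian matrix functions, $F$ is smooth, and the real function $w\in\cC^{2,\gamma}(O)$ satisfies
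\[
\log\det(G+\mathcal Dw)=F,\qquad G+\mathcal Dw\geq c_0I,\qquad h\geq c_0I
\]
with $c_0>0$. Then $w$ is smooth. Its $C^k$ norms on compact subsets are bounded in terms of $c_0$, $\|w\|_{\cC^{2,\gamma}}$ and bounds on finitely many derivatives of $G,h,B^k,F$.
\end{proposition}
\begin{proof}
Put $g=G+\mathcal Dw$. The flow $\Phi_\delta$ of a right-invariant field $W$ consists of left translations, so it preserves $d$ and commutes with $Y_k$ and $\partial_\rho$. The quotients $w_\delta=(w\circ\Phi_\delta-w)/\delta$ are locally uniformly bounded, since $w\in C^1$. Subtracting the equation from its translate shows that
\[
\tr(A_\delta\mathcal Dw_\delta),\qquad\text{where }A_\delta=\int_0^1\big((1-r)g+r\,g\circ\Phi_\delta\big)^{-1}dr,
\]
is locally bounded in $\cC^\gamma$, uniformly in $\delta$. Dividing by $\tr(A_\delta h)$ and applying (F1) bounds $w_\delta$, and hence $Ww$, in $\cC^{2,\gamma}_{\mathrm{loc}}$.

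Now $Ww$ solves a linear equation whose coefficients and right side have difference quotients bounded in $\cC^\gamma_{\mathrm{loc}}$, so the argument can be repeated. Inductively, all $W_1\cdots W_lw$ are bounded in $\cC^{2,\gamma}_{\mathrm{loc}}$. The right-invariant fields span the tangent bundle, and the result follows.
\end{proof}

\noindent The following Liouville theorem takes the place of the Evans-Krylov estimate.

\begin{proposition}\label{liouville}
Let $G$ and $h>0$ be constant Hermitian matrices, let $w$ be a smooth real function on $\cN\times\mathbb R$, and put $g_{i\bar j}=G_{i\bar j}+S_{i\bar j}w+h_{i\bar j}\partial_\rho w$. Suppose that $\det g$ is constant and that, on all of $\cN\times\mathbb R$,
\[
C^{-1}I\leq g\leq CI,\qquad|\partial_\rho w|+|\partial_\sigma w|\leq C,\qquad[D^2w]_\gamma\leq C .
\]
Then $g$ is constant.
\end{proposition}
\begin{proof}
Let $\cL=\partial_\rho+(\tr_gh)^{-1}g^{i\bar j}S_{i\bar j}$, which has the form considered above. Let $K$ be $\partial_\rho$ or $\partial_\sigma$, and put $f=Kw$. Differentiating the equation once and twice along $K$, and using the concavity of $\log\det$, gives
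\[
\cL f=0,\qquad\cL(Kf)\geq0 .
\]
We will show that $f$ is constant.

\emph{Step 1: $Kf\leq0$.} Apply Proposition \ref{reg} to the left translates of $w$, minus their Taylor polynomials. It shows that the left translates of $g$ and $f$ are bounded in $C^\infty_{\mathrm{loc}}$. In particular $M=\sup Kf$ is finite. Translate a maximizing sequence to the origin and pass to a limit. We obtain a bounded function $f_\infty$ such that $Kf_\infty$ is a subsolution of the limit operator and attains its maximum $M$ at the origin. By (F3), $Kf_\infty=M$ on $\cN\times[0,\infty)$. This set contains a ray in the direction $K$, and $f_\infty$ is bounded, so $M=0$.

\emph{Step 2: two barriers.} We use functions of $p$, as in \cite{ct}. One computes
\[
Z_jp=2\bar\zeta_j(|\zeta|^2+i\sigma),\qquad\sum_j|Z_jp|^2=4|\zeta|^2p,\qquad S_{j\bar k}p=2|\zeta|^2\delta_{jk}+4\bar\zeta_j\zeta_k .
\]
Therefore, if $\Psi$ is convex and decreasing,
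\[
\cL\,\Psi(p)\geq|\zeta|^2\big(C^{-1}p\,\Psi''(p)+C\Psi'(p)\big).
\]
For $\Psi=(1-p)^2$ the right side is nonnegative when $p\leq1$ is close to $1$. Hence $e^{C_1\rho}(1-p)^2$ is a subsolution on $\{p\leq1\}$ for $C_1$ large. Also $p^{-\nu}$ is a subsolution on $\{p>0\}$ for $\nu$ large. The constants $C_1,\nu$ depend only on the ellipticity, so both barriers may be translated and dilated.

Let $q\geq0$ satisfy $\cL q=0$. Comparison with the first barrier on $B_r(x)\times[\rho,\rho']$ gives
\begin{equation}\label{bar1}
q(x,\rho)\geq e^{-C_1(\rho'-\rho)/r^2}\min_{B_r(x)}q(\cdot,\rho')\qquad\text{for }\rho'>\rho .
\end{equation}
If $q$ and $g$ are independent of $\rho$, comparison with the second barrier, which vanishes at infinity, gives
\begin{equation}\label{bar2}
q(x)\geq\Big(\frac{r^4}{p(y^{-1}x)}\Big)^{\nu}\min_{B_r(y)}q\qquad\text{for }x\notin B_r(y).
\end{equation}
The weak maximum principle used here holds on bounded domains because $\cL|\zeta|^2>0$.

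\emph{Step 3: $f$ is constant.} Put $q=\sup f-f$, so that $\inf q=0$. Suppose that $q(x_1,\rho_1)=2\delta>0$ at some point. For $r>0$ let
\[
f_r=r^{-2}\big(w(\cdot+r^2K)-w\big).
\]
This is the average of $f$ along a segment in the direction $K$. So $|f_r|\leq C$, and by Step 1
\begin{equation}\label{mono}
f(\cdot+r^2K)\leq f_r\leq f .
\end{equation}
Since $g$ and $\partial_\rho w$ are bounded, so is $\Delta_{\cN}w$. Hence $|\Delta_{\cN}f_r|\leq Cr^{-2}$, and (F4) gives $|Y_kf_r|\leq C/r$. By \eqref{mono}, $f_r(x_1,\rho_1)\leq\sup f-2\delta$. Using the gradient bound and \eqref{mono} again, we find $\kappa\in(0,1)$, independent of $r$, such that
\begin{equation}\label{bigball}
q\geq\delta\quad\text{on}\quad\big(B_{\kappa r}(x_1)\times\{\rho_1\}\big)+r^2K .
\end{equation}

Take first $K=\partial_\rho$, and fix any $(x,\rho)$. For large $r$ we have $B_{\kappa r/2}(x)\subset B_{\kappa r}(x_1)$. Apply \eqref{bar1} with radius $\kappa r/2$ and $\rho'=\rho_1+r^2$, and let $r\to\infty$. This gives $q(x,\rho)\geq\delta e^{-4C_1/\kappa^2}$, which contradicts $\inf q=0$. Thus $\partial_\rho w$ is constant, and so $g$ and $\partial_\sigma w$ are independent of $\rho$.

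Now take $K=\partial_\sigma$. The ball in \eqref{bigball} has center $y=x_1+r^2K$, and $p(y^{-1}x)=r^4+O(r^2)$ for fixed $x$. Applying \eqref{bar2} with radius $\kappa r$ and letting $r\to\infty$ gives $q\geq\delta\kappa^{4\nu}$, again a contradiction.

We conclude that $w=w_0(\zeta)+c_1\sigma+c_2\rho$. Since $S_{i\bar j}\sigma=0$, the matrix $g$ is the complex Hessian of a function on $\mathbb C^m$. It is bounded above and below and has constant determinant. By the Liouville theorem of Riebesehl-Schulz \cite{rs}, such a Hessian is constant.
\end{proof}

\section{Hopf manifolds}\label{s4}

\noindent Let $X=M_\alpha$. The holomorphic field $V=\sum_ja_jz_j\partial_{z_j}$ descends to $X$ and satisfies $V\rho=1$, so $\iota_V\eta=0$. The level sets of $\rho$ are ellipsoids, so $h=\eta|_{\cH}$ is positive. Since $\sum_ja_j=n$, the volume form $\Omega=e^{-n\rho}\prod_ji\,dz_j\wedge d\bar z_j$ descends to $X$, and
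\begin{equation}\label{RicOmega}
-i\ddb\log\Omega=n\eta .
\end{equation}

For a function $\phi$, we write $\phi_{i\bar j}$ for the components of $\ddb\phi$ in a frame of $\cH$. To a smooth Hermitian metric $g$ on $\cH$ we associate the operator $L\phi=g^{i\bar j}\phi_{i\bar j}$. We use two kinds of frames.

\emph{Transverse frames.} Choose holomorphic coordinates $(\xi^0,\xi^1,\dots,\xi^m)$ with $V=\partial_0$. Then $\rho=\xi^0+\bar\xi^0+\kappa(\xi^1,\dots,\xi^m)$ for a real function $\kappa$, and the fields $e_i=\partial_i-(\partial_i\kappa)V$ form a frame of $\cH$. In this frame $h_{i\bar j}=\partial_i\partial_{\bar j}\kappa$ is a K\"ahler metric in the variables $\xi^1,\dots,\xi^m$. The $e_i$ commute with each other and with $V,\bar V$, and
\begin{equation}\label{frame}
[e_i,\bar e_j]=h_{i\bar j}(V-\bar V),\qquad\phi_{i\bar j}=\bar e_je_i\phi+h_{i\bar j}V\phi=e_i\bar e_j\phi+h_{i\bar j}\bar V\phi .
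\end{equation}

\emph{Heisenberg frames.} The map $(z,\rho)\mapsto(e^{a_j\rho/2}z_j)_j$ identifies $S^{2n-1}\times\mathbb R$ with $\mathbb C^n\setminus\{0\}$, and $\partial_\rho=\frac12(V+\bar V)$. The map is complex linear for fixed $\rho$, so $\cH$ becomes the standard CR structure of the sphere. The Cayley transform therefore gives charts on $X$, with values in $\cN\times\mathbb R$, in which $Z_1,\dots,Z_m$ is a frame of $\cH$. For any $(1,0)$-fields $Z,W$ we have
\[
\ddb\phi(Z,\bar W)=\tfrac12(Z\bar W+\bar WZ)\phi+\tfrac12\big([Z,\bar W]^{1,0}-[Z,\bar W]^{0,1}\big)\phi .
\]
By \eqref{frame}, $[Z_i,\bar Z_j]\equiv h_{i\bar j}(V-\bar V)$ modulo $\cH\oplus\bar\cH$, where now $h_{i\bar j}$ refers to the frame $Z_i$. So in this frame
\begin{equation}\label{heis}
\phi_{i\bar j}=S_{i\bar j}\phi+h_{i\bar j}\partial_\rho\phi+B^k_{i\bar j}Y_k\phi
\end{equation}
with smooth coefficients. In particular, (F1)--(F3) apply to $(\tr_gh)^{-1}L$. We define $\cC^\gamma(X)$ and $\cC^{2,\gamma}(X)$ using finitely many such charts. A subscript $0$ indicates the condition $\int_X\phi\,\Omega=0$.

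We first treat the linear equation. For $n=2$ this already proves Theorem \ref{T2}, after choosing $c$ so that $e^{F+c}-1$ lies in the range of $L$.

\begin{proposition}\label{linear}
For any smooth Hermitian metric $g$ on $\cH$, the map $(\phi,c)\mapsto L\phi-c$ is an isomorphism $\cC^{2,\gamma}_0(X)\times\mathbb R\to\cC^\gamma(X)$. If $L\phi-c$ is smooth, then so is $\phi$.
\end{proposition}
\begin{proof}
Let $f$ be smooth. For $\delta>0$, the elliptic equation $(L+\delta\Delta_{\omega_{\mathrm H}}-1)\phi=f$ has a solution with $|\phi|\leq\sup|f|$. A weak limit as $\delta\to0$ solves $(L-1)\phi=f$, and is smooth by (F2). By (F1) and the compactness of the inclusion $\cC^{2,\gamma}\subset\cC^\gamma$, it satisfies $\|\phi\|_{\cC^{2,\gamma}}\leq C\|f\|_{\cC^\gamma}$.

Every $f\in\cC^\gamma$ is a uniform limit of smooth functions bounded in $\cC^\gamma$: use a partition of unity and average over left translations. Hence $L-1:\cC^{2,\gamma}\to\cC^\gamma$ is onto. It is injective by (F2) and the maximum principle. It follows that $L$, and also the map in the statement, is Fredholm of index zero.

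Suppose $L\phi=c$. Then $\phi$ is smooth, and evaluating at its maximum and minimum gives $c=0$. By (F3), the lift of $\phi$ is constant on some set $\{\rho\geq\rho_0\}$, and such a set covers $X$. So the map is injective, and therefore an isomorphism. The last assertion is (F2).
\end{proof}

\noindent We now prove a priori estimates for a smooth solution $u$ of \eqref{HMA} with $\int_Xu\,\Omega=0$. Evaluating at the extrema of $u$ gives $|c|\leq\sup|F|$, so we absorb $c$ into $F$. Put $v=\rho+u$ and $g_{i\bar j}=v_{i\bar j}$. The equation reads
\begin{equation}\label{det}
\log\det g=\log\det h+F .
\end{equation}
Let $L$ be the operator of this $g$, and set
\[
t=\tr_hg,\qquad\tau=\tr_gh,\qquad b=\partial(\bar Vv)|_{\cH}.
\]
These are defined on $X$, and $b_i=e_i\bar Vv$ in a transverse frame. We have $L\rho=\tau$ and $Lu=m-\tau$. By \eqref{det}, $\tau\geq C^{-1}$. Applying $V$ to \eqref{det} in a transverse frame gives $L(Vv)=VF$, and therefore
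\begin{equation}\label{Vv}
L|Vv|^2\geq|b|_g^2-C|Vv| .
\end{equation}
Here and in the next two propositions, constants depend only on $\alpha$ and $\|F\|_{C^2}$.

\begin{proposition}\label{C1}
We have $|u|+|du|_{\omega_{\mathrm H}}\leq C$.
\end{proposition}
\begin{proof}
We compute on the compact set $\{0\leq\rho\leq\ell\}$, using finitely many transverse frames. Let $Z$ be one of the fields $\partial_{z_1},\dots,\partial_{z_n}$. Since $Z$ is holomorphic, its Lie derivative commutes with $\ddb$ and preserves types. Thus
\[
Zg_{i\bar j}=(Zv)_{i\bar j}+\ddb v([Z,e_i],\bar e_j)+\ddb v(e_i,[Z,\bar e_j]),
\]
where $[Z,e_i]=P_i^ke_k+P_i^0V$ and $[Z,\bar e_j]=Q_j^k\bar e_k+Q_j^0\bar V$ with bounded coefficients. Contracting with $g^{i\bar j}$ gives
\[
Z\log\det g=L(Zv)+P^k_k+Q^k_k+g^{i\bar j}\big(P_i^0\,\overline{b_j}+b_iQ^0_j\big).
\]
By \eqref{det} and the Cauchy-Schwarz inequality,
\begin{equation}\label{Zv}
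|L(Zv)|\leq C(1+\sqrt\tau\,|b|_g).
\end{equation}

Consider
\[
N=\sum_{j=1}^ne^{a_j\rho}|\partial_{z_j}v|^2 .
\]
This function descends to $X$. It is the squared norm of $\partial v$ in the diagonal metric which Edwards \cite{edwards} used for $n=2$. Since $\partial\rho$ vanishes on $\cH$, we have $L(e^{a\rho}\phi)=e^{a\rho}(L\phi+a\tau\phi)$ for every constant $a$, with no cross terms. Taking $a=\min_ja_j>0$, we get from \eqref{Zv}
\[
LN\geq a\tau N-C\sqrt N(1+\sqrt\tau\,|b|_g)\geq\tfrac a2\tau N-C_1|b|_g^2-C\sqrt N .
\]
By \eqref{Vv} and $|Vv|^2\leq CN$,
\[
L(N+C_1|Vv|^2)\geq\tfrac a2\tau N-C\sqrt N .
\]
Since $\tau\geq C^{-1}$, we have $N\leq C$ at a maximum point of $N+C_1|Vv|^2$, and hence everywhere. This bounds $du$, and the normalization then bounds $u$.
\end{proof}

\noindent The second order estimate is modeled on that of Aubin and Yau \cite{aubin,yau}. The non-integrability of $\cH\oplus\bar\cH$ produces extra third order terms, which cancel in the trace. It also produces terms involving $b$, which we control by \eqref{Vv}.

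\begin{proposition}\label{C2}
We have $C^{-1}h\leq g\leq Ch$.
\end{proposition}
\begin{proof}
Use a transverse frame, and write $T=V-\bar V$. From \eqref{frame} and the K\"ahler condition for $h$,
\begin{gather}
e_kg_{i\bar j}-e_ig_{k\bar j}=h_{i\bar j}b_k-h_{k\bar j}b_i,\qquad
\bar e_lg_{k\bar j}-\bar e_jg_{k\bar l}=h_{k\bar j}\overline{b_l}-h_{k\bar l}\overline{b_j},\label{id1}\\
\bar e_lb_k=\bar Vg_{k\bar l}-h_{k\bar l}V\bar Vv,\qquad e_k\overline{b_l}=Vg_{k\bar l}-h_{k\bar l}V\bar Vv.\label{id2}
\end{gather}
At a given point, choose the coordinates so that $h_{i\bar j}=\delta_{ij}$, $dh_{i\bar j}=0$ and $g_{i\bar j}=\lambda_i\delta_{ij}$. Using both identities in \eqref{id1} and $\bar e_le_i=e_i\bar e_l-h_{i\bar l}T$, we find at this point
\[
\bar e_le_kg_{i\bar j}=e_i\bar e_jg_{k\bar l}-h_{i\bar l}Tg_{k\bar j}+h_{k\bar j}(e_i\overline{b_l}-\bar e_lb_i)+h_{i\bar j}\bar e_lb_k-h_{k\bar l}e_i\overline{b_j}.
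\]
Substitute \eqref{id2}. The terms containing $V\bar Vv$ cancel, and by \eqref{frame} what remains is
\[
(g_{i\bar j})_{k\bar l}=(g_{k\bar l})_{i\bar j}+h_{k\bar j}Tg_{i\bar l}-h_{i\bar l}Tg_{k\bar j}.
\]
The last two terms cancel when we sum over $k=l$. Thus $\sum_k(g_{i\bar j})_{k\bar k}=\sum_k(g_{k\bar k})_{i\bar j}$. Apply $\phi\mapsto\sum_k\phi_{k\bar k}$ to \eqref{det}. Since the curvature of $h$ is bounded and $t\tau\geq1$, we obtain
\begin{equation}\label{Lt}
Lt\geq\sum_{i,j,k}\frac{|e_kg_{i\bar j}|^2}{\lambda_i\lambda_j}-C_0t\tau .
\end{equation}

Let $A=C_0+1$. Then
\[
e^{Au}L(e^{-Au}t)=Lt-2A\Ree\sum_i\frac{e_it\,\bar e_iu}{\lambda_i}+A^2t\sum_i\frac{|e_iu|^2}{\lambda_i}+At(\tau-m).
\]
By \eqref{id1}, $e_it=\sum_ke_kg_{i\bar k}+(m-1)b_i$. Keeping only the terms with $j=k$ in \eqref{Lt} and completing the square gives
\begin{align*}
e^{Au}L(e^{-Au}t)&\geq\sum_{i,k}\frac{|e_kg_{i\bar k}-A\lambda_ke_iu|^2}{\lambda_i\lambda_k}-2A(m-1)\Ree\sum_i\frac{b_i\bar e_iu}{\lambda_i}+t\tau-Amt\\
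&\geq t\tau-Amt-C\sqrt\tau\,|b|_g ,
\end{align*}
where we used Proposition \ref{C1}. Together with \eqref{Vv} and the bounds on $u$ and $Vv$, this yields
\[
L\big(e^{-Au}t+|Vv|^2\big)\geq C^{-1}t\tau-C(t+\tau+1).
\]
At a maximum point of $e^{-Au}t+|Vv|^2$, either $t$ or $\tau$ is therefore bounded. By \eqref{det}, a bound on either one bounds the other. Hence $t\leq C$ on $X$, and then $\tau\leq C$.
\end{proof}

\noindent The higher estimates follow from the Liouville theorem by blowing up. For the ordinary complex Monge-Amp\`ere equation, this strategy was used by Chen-Wang \cite{cw}.

\begin{proposition}\label{Ck}
If $F$ ranges over a bounded subset of $C^\infty(X)$, then so does $u$.
\end{proposition}
\begin{proof}
Since $h^{i\bar j}u_{i\bar j}=t-m$, (F1) gives
\begin{equation}\label{sch}
\|u\|_{\cC^{2,\gamma}}\leq C(1+[t]_\gamma).
\end{equation}
By Proposition \ref{reg}, it is enough to bound $[t]_\gamma$.

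Suppose instead that there are solutions $u_k$, with data $F_k$ bounded in $C^\infty$, such that $[t_k]_\gamma=r_k^{-\gamma}$ and $r_k\to0$. Choose $x_k\neq y_k$ with
\begin{equation}\label{pair}
|t_k(x_k)-t_k(y_k)|\geq C^{-1}\big(d(x_k,y_k)/r_k\big)^\gamma .
\end{equation}
As $t_k$ is bounded, $d(x_k,y_k)\leq Cr_k$. After passing to a subsequence, all these points lie in a compact subset of one Heisenberg chart. Let $P_k$ be the Taylor polynomial of $u_k$ at $x_k$, and put
\[
\iota_k(x)=x_k\cdot\delta_{r_k}x,\qquad w_k=r_k^{-2}(u_k-P_k)\circ\iota_k .
\]
By \eqref{sch}, $[D^2w_k]_\gamma\leq C$ on domains exhausting $\cN\times\mathbb R$. The Taylor polynomial of $w_k$ at the origin vanishes, so $w_k$ is bounded in $\cC^{2,\gamma}_{\mathrm{loc}}$. By \eqref{heis},
\[
g_k\circ\iota_k=G_k+Sw_k+(h\circ\iota_k)\,\partial_\rho w_k+r_k(B^l\circ\iota_k)Y_lw_k,
\]
where $G_k=(h_{i\bar j}+(P_k)_{i\bar j})\circ\iota_k$.

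The value $G_k(0)=g_k(x_k)$ is bounded. The coefficients of $P_k$ are $O(r_k^{-\gamma})$ by \eqref{sch}, so all derivatives of $G_k$ of positive order are $O(r_k^{1-\gamma})$ on compact sets. Along a subsequence, $G_k$, $h\circ\iota_k$ and $F_k\circ\iota_k$ therefore converge in $C^\infty_{\mathrm{loc}}$ to constants. By Propositions \ref{C2} and \ref{reg}, we may assume that $w_k\to w$ in $C^\infty_{\mathrm{loc}}$.

For $K=\partial_\rho$ or $\partial_\sigma$ we have $Kw_k=(Ku_k)\circ\iota_k-Ku_k(x_k)$, which is uniformly bounded by Proposition \ref{C1}. So $w$ satisfies all the hypotheses of Proposition \ref{liouville}. Hence $g_k\circ\iota_k$ and $t_k\circ\iota_k$ converge in $C^1_{\mathrm{loc}}$ to constants. Then $[t_k\circ\iota_k]_\gamma\to0$ on every bounded set, which contradicts \eqref{pair}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Consider the set of $r\in[0,1]$ for which \eqref{HMA} has a smooth solution with $rF$ in place of $F$. It contains $0$, and it is closed by Propositions \ref{C2} and \ref{Ck}. It is open by Proposition \ref{linear} and the implicit function theorem in $\cC_0^{2,\gamma}\times\mathbb R$, since $\cC^{2,\gamma}$ solutions are smooth by Proposition \ref{reg}. This proves existence.

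If $(u,c)$ and $(u',c')$ are two solutions, then $L(u-u')=c-c'$, where $L$ has coefficients $\int_0^1((1-r)g+rg')^{-1}dr$. Uniqueness follows from Proposition \ref{linear}.
\end{proof}

\noindent We can now return to the continuity equation.

\begin{proof}[Proof of Theorem \ref{T1}]
Put $\eps=1-ns$ and $\mu=1/s=n/(1-\eps)$. By \eqref{RicOmega}, a metric $\omega=\hat\omega+i\ddb\varphi$ solves \eqref{CE} if
\begin{equation}\label{scalar}
\log\frac{\omega^n}{\eps^m\Omega}-\mu(\varphi-\varphi_0)=0 .
\end{equation}
Substitute $\varphi=c+\eps u$, with $c$ constant on $X$. Then $\omega=\Theta+\eps\chi$ with $\chi=\eta+i\ddb u$. Since $\Theta^2=0$, the left side of \eqref{scalar} equals
\[
\cE(\eps,u,c)=\log\frac{n\Theta\wedge\chi^m+\eps\chi^n}{\Omega}-\frac{n}{1-\eps}(c+\eps u-\varphi_0),
\]
which is smooth at $\eps=0$.

Theorem \ref{T2}, with $F=\log(\Omega/(n\Theta\wedge\eta^m))-n\varphi_0$, gives $(u_0,c_0)$ such that $\cE(0,u_0,c_0)=0$ and $g=(\eta+i\ddb u_0)|_{\cH}>0$. The linearization at this point is $(\dot u,\dot c)\mapsto L\dot u-n\dot c$, which is onto by Proposition \ref{linear}. By Proposition \ref{formal}, there is a smooth path $(\tilde u,\tilde c)$ starting at $(u_0,c_0)$ for which $E=\cE(\eps,\tilde u,\tilde c)$ is flat.

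By \eqref{sandwich}, Proposition \ref{perturb} applies to $\tilde\omega=\Theta+\eps(\eta+i\ddb\tilde u)$. It gives a flat function $\psi$ such that $\varphi=\tilde c+\eps\tilde u+\psi$ solves \eqref{scalar} for small $\eps>0$. By uniqueness, $\hat\omega+i\ddb\varphi$ is the given solution $\omega$. For the other values of $s\in(0,\frac1n)$, define $\varphi$ by \eqref{scalar}. Then $\varphi$ is smooth on $X\times(0,\frac1n]$ and equals $c_0$ at $s=\frac1n$. Moreover
\[
\omega=\Theta+\eps\chi,\qquad\chi=\eta+i\ddb(\tilde u+\psi/\eps),
\]
where $\chi$ is smooth up to $\eps=0$, and $\chi|_{\cH}=g$ at $\eps=0$. This proves \textit{(1)}. From \eqref{sandwich} we get
\begin{equation}\label{two}
(1-C\eps)\Theta+C^{-1}\eps\,\omega_{\mathrm H}\leq\omega\leq\Theta+C\eps\,\omega_{\mathrm H},
\end{equation}
which proves \textit{(2)}.

The trace of \eqref{CE} is $sR(\omega)=\tr_\omega\omega_0-n$. Also
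\[
\eps\tr_\omega\omega_0=\frac{n\,\omega_0\wedge(m\Theta\wedge\chi^{m-1}+\eps\chi^m)}{n\Theta\wedge\chi^m+\eps\chi^n}
\]
is smooth up to $\eps=0$. Therefore
\[
(1-ns)R(\omega)\longrightarrow n\tr_g(\omega_0|_{\cH})>0
\]
in $C^\infty$, which is \textit{(3)}.

For \textit{(4)} we argue as Tosatti-Weinkove \cite{tw13} do for the explicit solution. Give $\mathbb R/\ell\mathbb Z$ the metric $\frac12d\rho^2$, and note that $|Y|_\Theta^2=\frac12(d\rho(Y)^2+d\rho(JY)^2)$. By \eqref{two}, the surjection $\rho:(X,\omega)\to\mathbb R/\ell\mathbb Z$ is $(1+C\eps)$-Lipschitz, and $|\partial_\rho|^2_\omega\leq\frac12+C\eps$. By Chow's theorem, any two points of a fiber are joined by a curve tangent to $\Ree\cH$ of uniformly bounded $\omega_{\mathrm H}$-length. By \eqref{two}, its $\omega$-length is at most $C\sqrt\eps$. Any two points of $X$ can be joined by following $\pm\partial_\rho$ and then such a curve. So $\rho$ distorts distances by at most $C\sqrt\eps$.
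\end{proof}

\begin{remark}\label{point}
The hypothesis on the class of $\omega_0$ cannot simply be dropped. Let $n=2$, let $\alpha_1=\alpha_2$ be real, and put $\vartheta=(z_1dz_2-z_2dz_1)/|z|^2$, so that $\eta=i\vartheta\wedge\bar\vartheta$. For real $\delta\neq0$, the metrics
\[
\omega=i(\partial\rho+\delta\vartheta)\wedge\overline{(\partial\rho+\delta\vartheta)}+(1-2s)\eta
\]
satisfy $\omega^2=(1-2s)\omega_{\mathrm H}^2$. Hence $\Ric(\omega)=2\eta$, and they solve \eqref{CE}. They are among the homogeneous solutions of the Chern-Ricci flow described in \cite{lr}.

The kernel of $\partial\rho+\delta\vartheta$ is spanned by $W-\delta V$, where $W=\bar z_1\partial_{z_2}-\bar z_2\partial_{z_1}$. The real and imaginary parts of $W$ and $V$ span $\mathfrak{su}(2)\oplus\mathbb R$, with center spanned by $\Ree V$. Those of $W-\delta V$ have independent projections to $\mathfrak{su}(2)$ and do not both lie in it, so they generate the whole algebra. By Chow's theorem the diameter is $O(\sqrt{1-2s})$. The limit is thus a point, however small $\delta$ is.
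\end{remark}

\section{Inoue surfaces and Oeljeklaus-Toma manifolds}\label{s5}

\noindent Let $X=X_{\Lambda,U}$ and $\Omega=n\,\omega_{\mathrm P}^m\wedge\beta$. Then $i\ddb\log\Omega=\omega_{\mathrm P}\geq0$, so the solution of \eqref{NCE} exists for all $s\geq0$. The leafwise Laplacian is
\[
Du=\frac{\omega_{\mathrm P}^m\wedge i\ddb u}{\omega_{\mathrm P}^m\wedge\beta}=\frac{\partial_z\partial_{\bar z}u}{y_1\cdots y_m}.
\]
For $m=1$, the following result and its proof by Fourier series are due to Angella-Tosatti \cite{at}.

\begin{proposition}\label{leaf}
If $F\in C^\infty(X)$ and $\langle F\rangle=0$, then there is a unique $u\in C^\infty(X)$ with $Du=F$ and $\langle u\rangle=0$.
\end{proposition}
\begin{proof}
Lift $F$ to $\mathbb R_+^m\times(\mathbb R^m\times\mathbb C)/\Lambda$. The characters of the torus are
\[
\exp2\pi i\Big(\sum_{j=1}^m\sigma_j(\xi)x_j+2\Ree(\sigma_n(\xi)z)\Big),
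\]
where $\xi$ runs over the dual lattice $\Lambda^*\subset K$ for the trace form. The operator $\partial_z\partial_{\bar z}$ multiplies this character by $-4\pi^2|\sigma_n(\xi)|^2$. A fixed integer multiple of $\Lambda^*$ lies in $\mathcal O_K$. So for $\xi\neq0$
\[
|\sigma_n(\xi)|^2\prod_{j=1}^m|\sigma_j(\xi)|=|N_{K/\mathbb Q}(\xi)|\geq C^{-1},
\]
and hence $|\sigma_n(\xi)|^2\geq C^{-1}|\xi|^{-m}$. The Fourier coefficients of $F$ and of its $y$-derivatives decay faster than any power of $|\xi|$, locally uniformly in $y$. Dividing term by term gives a unique smooth solution with $\langle u\rangle=0$. By uniqueness it is $U$-invariant.
\end{proof}

\noindent To solve \eqref{base} we use a theorem of Cheng-Yau \cite[Theorem 4.4]{cy}, applied to the complete K\"ahler manifold $(\mathbb H^m,\omega_{\mathrm P})$, which has bounded geometry. It states that if $F$ and all its covariant derivatives are bounded, then $(\omega_{\mathrm P}+i\ddb\phi)^m=e^{\phi+F}\omega_{\mathrm P}^m$ has a unique solution which is bounded with all its derivatives and defines a metric uniformly equivalent to $\omega_{\mathrm P}$. The function $F=-\log\langle f\rangle$ is invariant under the cocompact isometry group $\mathbb R^m\rtimes U$. So the theorem applies, and by uniqueness the solution is invariant too. This is the function $\phi_0\in C^\infty(B)$.

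\begin{proof}[Proof of Theorem \ref{T3}]
A metric $\omega=\eps\omega_0+(1-\eps)\omega_{\mathrm P}+i\ddb\varphi$ solves \eqref{NCE} if
\begin{equation}\label{scalar2}
\log\frac{\omega^n}{\eps\,\Omega}-\frac{\varphi}{1-\eps}=0 .
\end{equation}
Substitute $\varphi=\phi+\eps u$, with $\phi\in C^\infty(B)$ and $u\in C^\infty(X)$. Then $\omega=\omega_\phi+\eps\chi$, where $\omega_\phi=\omega_{\mathrm P}+i\ddb\phi$ and $\chi=\omega_0-\omega_{\mathrm P}+i\ddb u$. Since $\omega_\phi^n=0$, the form $\omega^n/\eps$ is a polynomial in $\eps$. So the left side $\cE(\eps,\phi,u)$ of \eqref{scalar2} extends smoothly to $\eps=0$, with
\[
\cE(0,\phi,u)=\log\frac{\omega_\phi^m}{\omega_{\mathrm P}^m}+\log(f+Du)-\phi .
\]

By Proposition \ref{leaf}, choose $u_0$ with $f+Du_0=\langle f\rangle$. Then $\cE(0,\phi_0,u_0)=0$ by \eqref{base}. The linearization at this point is
\[
(\dot\phi,\dot u)\mapsto(\Delta_{\omega_\infty}-1)\dot\phi+\frac{D\dot u}{\langle f\rangle}.
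\]
The operator $\Delta_{\omega_\infty}-1$ is elliptic and invertible on $C^\infty(B)$. By Proposition \ref{leaf}, the second term ranges over all smooth functions with fiber average zero. Hence the linearization is onto.

Proposition \ref{formal} gives a path $(\tilde\phi,\tilde u)$ along which $\cE$ is flat. The corresponding form is $\tilde\omega=\omega_\infty+\eps\tilde\chi$, with $\tilde\chi$ smooth up to $\eps=0$. At $\eps=0$, the restriction of $\tilde\chi$ to $\ker\omega_\infty=\mathbb C\partial_z$ is $\langle f\rangle\beta>0$. By \eqref{sandwich}, Proposition \ref{perturb} applies with $\mu=1/(1-\eps)$. By uniqueness, $\omega=\tilde\omega+i\ddb\psi$ with $\psi$ flat. This proves the smooth extension and \textit{(1)}, and \eqref{sandwich} gives \textit{(2)}.

Equation \eqref{NCE} says that $(1-\eps)\Ric(\omega)=\eps\omega_0-\omega$. Together with \textit{(2)}, this gives the Ricci bounds. Furthermore
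\[
\eps\tr_\omega\omega_0=\frac{n\,\omega_0\wedge\omega^m}{\omega^n/\eps}\longrightarrow\frac{\omega_0\wedge\omega_\infty^m}{\langle f\rangle\,\beta\wedge\omega_\infty^m}=\frac f{\langle f\rangle}
\]
in $C^\infty$, which completes \textit{(3)}.

For \textit{(4)} we follow \cite{tw13,zheng}. Write $\omega_\infty=iG_{jk}(y)\,dw_j\wedge d\bar w_k$ with $G$ real and symmetric. The induced metric on $B$ is $2G_{jk}dy_jdy_k$. By \textit{(2)}, the projection to $B$ is $(1+C\eps)$-Lipschitz. Lifting a curve from $B$ with $x$ and $z$ constant multiplies its length by at most $1+C\eps$.

It remains to see that the fibers shrink. Since $\sigma_n(\xi)\neq0$ for $\xi\neq0$, the $z$-leaves are dense in the fibers. Given $\delta>0$, there is therefore an $r$ such that every leafwise disc of $\omega_0$-radius $r$ is $\delta$-dense in its fiber. By \textit{(2)}, the fibers have $\omega$-diameter at most $C(\delta+r\sqrt\eps)$. Letting $\eps\to0$ and then $\delta\to0$ proves \textit{(4)}.
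\end{proof}

\end{document}
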